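\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\wt{\widetilde}
\newcommand{\hc}{\mathrm{h.c.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Superfluidity and Excitation Spectrum of Bosons \\ with Contact Repulsion at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bosons with repulsive contact interaction in an array of tunnel-coupled tubes, and on a lattice, with no restriction on the density, the coupling, the volume or the dimension. For tubes of length $L$ we prove that every state of total momentum $P$ has excitation energy at least $2\pi|P|/L$. The bound is sharp. It shows that the gas is completely superfluid along the tubes, in the sense of Lieb, Seiringer and Yngvason, including in the thermodynamic limit. For the Bose-Hubbard model on a torus we prove that, among states of non-zero momentum, the energy is lowest at the smallest momentum, and that the corresponding gap is at least that of the ideal gas. We also show that no circulation enters the ground state below half a flux quantum.
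\end{abstract}

\section{Introduction}

We consider $N$ bosons in an array of parallel tubes of length $L$, with periodic boundary conditions along the tubes. A particle has a position $x \in \bT_L = \bR/L\bZ$ and a tube label $y$ in a finite set $G$. The Hamilton operator is
\begin{equation}\label{eq:HN}
H_N = \sum_{j=1}^N \big[ -\partial_{x_j}^2 + h_j \big] + g \sum_{i<j}^N \delta (x_i - x_j) \, \delta_{y_i,y_j} ,
\end{equation}
with $g \geq 0$. It is defined as a quadratic form on the functions in $L^2_s ((\bT_L \times G)^N)$ that are $H^1$ in $x_1, \dots, x_N$. The matrix $h$ acts on the tube label. Throughout the paper we assume that $h$ is real and symmetric, that $h_{yy'} \leq 0$ for $y \neq y'$, and that the pairs with $h_{yy'} \neq 0$ form a connected graph. The diagonal of $h$ is an arbitrary transverse potential. If $G$ is a large box in $\bZ^2$, then (\ref{eq:HN}) is the usual model for a three-dimensional gas in a two-dimensional optical lattice \cite{HCG}. We write $E_N$ for the ground state energy and $P = \sum_j -i\partial_{x_j}$ for the total momentum, which commutes with $H_N$.

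There are two classical ways to formulate superfluidity. The first one asks for a lower bound on $H_N - E_N$ in terms of $|P|$. The second one asks how the energy responds to a twist $\ph$ of the boundary conditions or, equivalently, to a slow motion of the container. It concerns the ground state energy $E_N(\ph)$ of the operator
\begin{equation}\label{eq:HNphi}
H_N (\ph) = H_N - \frac{2\ph}{L} P + \frac{N\ph^2}{L^2} ,
\end{equation}
obtained from (\ref{eq:HN}) by replacing $-i\partial_{x_j}$ with $-i\partial_{x_j} - \ph/L$. The upper bound $E_N (\ph) \leq E_N + N\ph^2/L^2$ is trivial. The gas is called completely superfluid if this bound gives the correct energy shift for $|\ph| \leq \pi$. Galilean invariance does not imply this. A crystal, for example, can carry the momentum $2\pi/L$ at the cost $(2\pi/L)^2/N$ by moving rigidly, and so it starts to follow the container when $\ph$ is of order $1/N$.

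\medskip

In more than one dimension, rigorous results on these questions have relied on a small parameter. Lieb-Seiringer-Yngvason established in \cite{LSY} complete superfluidity in the Gross-Pitaevskii limit. In the same regime, Boccato-Brennecke-Cenatiempo-Schlein showed in \cite{BBCS1} that the excess energy of a state bounds the number of particles outside the condensate, up to constants. Their theorem holds for potentials of any size, and it led to the determination of the low-energy spectrum in \cite{BBCS2}. For weak mean-field interactions, the spectrum was obtained by Seiringer in \cite{Sei} and, in growing boxes, by Derezi\'nski-Napi\'orkowski in \cite{DN}. At small fixed density, condensation in the thermodynamic limit has recently been proved in \cite{OA}; that theorem concerns the ground state and gives no bound on excitation energies.

At arbitrary coupling, the known estimates are mostly upper bounds. Cornean-Derezi\'nski-Zi\'n observed in \cite{CDZ} that the finite-volume critical velocity, which is the best constant $c$ in $H_N - E_N \geq c|P|$, cannot exceed its value for the ideal gas; see also \cite{Su}. For a single tube the spectrum is given by the Bethe ansatz \cite{Li}, and Leggett proposed in \cite{Le} a nodal argument for persistent currents in strictly one-dimensional rings. Neither method allows tunnelling between tubes. For hard-core lattice bosons, Rayudu-Takahashi \cite{RT} and Bravyi-Gosset-Liu-Wong \cite{BGLW} deduced a spectral gap from the Lee-Yang theorem. Their bound is proportional to an external field that breaks particle number conservation, and it vanishes with this field.

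\medskip

The goal of this paper is to prove lower bounds that need no small parameter at all.

\begin{theorem}\label{thm:main}
For all $N \geq 1$, $L > 0$, $g \geq 0$ and all $G, h$ as above, we have
\begin{equation}\label{eq:yrast}
H_N - E_N \geq \frac{2\pi}{L} \, |P| .
\end{equation}
Furthermore,
\begin{equation}\label{eq:SF}
E_N (\ph) = E_N + \frac{N\ph^2}{L^2} \qquad \text{for all } |\ph| \leq \pi ,
\end{equation}
and for $|\ph| < \pi$ the operators $H_N (\ph)$ and $H_N$ have the same ground states.
\end{theorem}

{\it Remark:} There are no error terms, so (\ref{eq:SF}) gives complete superfluidity along the tubes in the thermodynamic limit, at every density. The range of $\ph$ is optimal, since $E_N(\ph)$ has period $2\pi$. The constant in (\ref{eq:yrast}) is optimal as well. With $k = 2\pi/L$, multiplication by $e^{ik\sum_j x_j}$ turns a ground state into an eigenvector with momentum $kN$ and energy $E_N + k^2 N$. The critical velocity of \cite{CDZ} is therefore exactly that of the ideal gas. Applying powers of the same multiplication to (\ref{eq:yrast}), we find
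\[ H_N - E_N \geq k^2 \big[ (N-r) q^2 + r (q+1)^2 \big] \qquad \text{if } P = k (qN + r), \quad q \in \bZ, \ 0 \leq r < N . \]
The right-hand side is the lowest excitation energy of the ideal gas at this momentum. Thus contact repulsion does not lower the bottom of the excitation spectrum at any momentum.

\medskip

We derive Theorem \ref{thm:main} from a result on the Bose-Hubbard model. Now let $L \geq 3$ be an integer, let $\Lambda = \bZ_L \times G$, and let $a_z^*, a_z$ be creation and annihilation operators at the sites $z = (x,y) \in \Lambda$. For $U \geq 0$, we define
\begin{equation}\label{eq:BH}
\begin{split}
\cH (\ph) = \; &\sum_{x,y} \big[ 2 a_{x,y}^* a_{x,y} - e^{i\ph/L} a^*_{x,y} a_{x-1,y} - e^{-i\ph/L} a^*_{x-1,y} a_{x,y} \big] \\
&+ \sum_{x,y,y'} h_{yy'} \, a^*_{x,y} a_{x,y'} + \frac{U}{2} \sum_{z \in \Lambda} a_z^{*2} a_z^2
\end{split}
\end{equation}
and $\cH = \cH(0)$. We restrict these operators to the $N$-particle space $\cF_N$, with $N \geq 1$, and we denote by $\cE_N (\ph)$ the lowest eigenvalue of $\cH(\ph)$. The unitary $T$ that implements $x \to x+1$ commutes with $\cH (\ph)$. For $p \in k\bZ/2\pi\bZ$, the sector of momentum $p$ is $\cF_{N,p} = \{ \psi \in \cF_N : T\psi = e^{-ip} \psi \}$.

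\begin{theorem}\label{thm:flux}
For $|\ph| < \pi$, the eigenvalue $\cE_N (\ph)$ is simple and its eigenvector has momentum zero. Moreover $\cE_N' (\ph) > 0$ for $0 < \ph < \pi$.

If $U > 0$ and $L$ does not divide $N$, then $\cE_N (\pi)$ has multiplicity two, with eigenvectors of momentum $0$ and $kN$, and $\cE_N' (\pi-) = - \cE_N' (\pi+) > 0$.
\end{theorem}

In the second case, a quantum of circulation enters exactly at $\ph = \pi$, and the persistent current jumps there.

The lattice has no Galilean invariance, so Theorem \ref{thm:flux} says nothing directly about the spectrum of $\cH$. This is the subject of our next result. Let $e_N (p)$ be the lowest eigenvalue of $\cH$ on $\cF_{N,p}$.

\begin{theorem}\label{thm:gap}
Let $U > 0$ and $k = 2\pi/L$. For every $p \neq 0$, we have
\begin{equation}\label{eq:gap}
e_N (p) - e_N (0) \geq e_N (k) - e_N (0) \geq 2 (1-\cos k) .
\end{equation}
The first inequality is strict unless $p = \pm k$. The second one is strict unless $N = 1$.
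\end{theorem}

{\it Remarks:} The first inequality says that no roton or density wave ever falls below the phonon. The second one says that the phonon never falls below the free particle. Both hold at every filling and coupling, and hence on both sides of the Mott transition. Letting $U \to \infty$, with $N < |\Lambda|$, we obtain (\ref{eq:gap}) for hard-core bosons, i.e. for the spin-$1/2$ XY model. This is an analogue of Aldous' identity \cite{CLR}, by which the gap of the isotropic ferromagnet equals the one-particle gap.

The restriction to contact interactions cannot be dropped. Take $L$ even, $\Lambda = \bZ_L^d$, $N = L^d/2$, and add a nearest-neighbour repulsion, also of strength $U$. As $U \to \infty$ the two checkerboard configurations become degenerate ground states, and $e_N (\pi) - e_N (0) \to 0$.

\medskip

Theorem \ref{thm:gap} also gives information on the momentum distribution. We state it for $G = \bZ_L^{d-1}$ and $h = -\Delta$, so that $\cH$ is the standard Bose-Hubbard Hamiltonian on $\bZ_L^d$. For $q \in k\bZ^d \cap (-\pi;\pi]^d$, let $\eps (q) = \sum_{i=1}^d 2(1-\cos q_i)$ and let $n(q)$ be the occupation of the plane wave $q$ in the ground state. We set $\eps_1 = 2(1-\cos k)$ and $\rho = N/L^d$.

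\begin{cor}\label{cor:nq}
For all $U > 0$ and all $q \neq 0$, we have
\begin{equation}\label{eq:nq}
2 n(q) + 1 \leq \frac{\eps (q) + 2U\rho}{\eps_1} .
\end{equation}
\end{cor}

At fixed $U$ and $\rho$, the right-hand side is of order $L^2$. For $d \geq 3$, it follows that no mode other than $q=0$ can be macroscopically occupied, at any coupling.

\medskip

The paper is organized as follows. In Section \ref{sec:fold} we fold the lattice along a reflection plane, and we construct a basis in which $\cH$ has non-positive off-diagonal matrix elements; the consequences are collected in Prop. \ref{prop:PF}. In Section \ref{sec:flux} we add the flux and we prove Theorem \ref{thm:flux}. In Section \ref{sec:main} we combine Theorem \ref{thm:flux} with a continuum limit, stated in Prop. \ref{prop:limit}, to obtain Theorem \ref{thm:main}. Section \ref{sec:odd} contains the proof of Theorem \ref{thm:gap} and Section \ref{sec:cor} that of Corollary \ref{cor:nq}. Prop. \ref{prop:limit} is proved in Section \ref{sec:limit}.

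\medskip

Bosonic ground states are positive, but this positivity is normally of no use for excited states or in the presence of a flux. The main novelty here is a second positivity, which survives in both situations. We split the field into its even and odd parts under a reflection, and we multiply the odd part by $i$. The contact repulsion then converts even pairs into odd pairs with a negative amplitude. A flux $0 < \ph < \pi$ converts single even particles into odd ones, again with a negative amplitude. The ground state with flux and the lowest phonon thus become Perron-Frobenius vectors. In the same basis, the current through the reflection plane dominates the density difference across it, and the continuity equation turns this into (\ref{eq:gap}).

Several ingredients are classical. Sums and differences of duplicated variables go back to the correlation inequalities of Ginibre \cite{Gi} and Lebowitz \cite{Leb}. Messager-Miracle-Sol\'e \cite{MMS} used the two halves of one system as the duplicates. The Perron-Frobenius theorem in a rotated basis is the tool of Lieb-Mattis \cite{LM}, and cones of positive vectors for quantum models, including (\ref{eq:BH}) at $\ph = 0$, were studied by Miyao in \cite{Mi}.

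\medskip

Our results fall short of Bogoliubov's predictions. The bounds are those of the ideal gas, whereas in a superfluid $e_N (k) - e_N (0)$ should be of order $L^{-1}$. We do not prove this. We also do not prove condensation in the thermodynamic limit at arbitrary coupling, we do not treat excited states of momentum zero, and our method does not apply to the potentials of non-zero range considered in \cite{BBCS1}.

\section{The Folded Hamiltonian}
\label{sec:fold}

We work in a slightly more general setting, which will be applied several times. Let $\Lambda$ be a finite set with an involution $\theta$. We write $\Lambda$ as a disjoint union $\Lambda_+ \cup \Lambda_0 \cup \theta \Lambda_+$, where $\Lambda_0$ is the set of fixed points and $\Lambda_+ \neq \emptyset$. We consider
\begin{equation}\label{eq:K}
K = \sum_{z,w \in \Lambda} \tau_{zw} \, a_z^* a_w + \frac{U}{2} \sum_{z \in \Lambda} a_z^{*2} a_z^2 ,
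\end{equation}
where $\tau$ is a real symmetric matrix with the following properties.
\begin{itemize}
\item[i)] $\tau_{\theta z, \theta w} = \tau_{zw}$ for all $z,w$, and $\tau_{z,\theta w} = 0$ for distinct $z,w \in \Lambda_+$.
\item[ii)] $\tau_{zw} \leq 0$ for distinct $z,w \in \Lambda_+ \cup \Lambda_0$.
\item[iii)] The pairs with $\tau_{zw} \neq 0$ induce connected graphs on $\Lambda_+$ and on $\Lambda_+ \cup \Lambda_0$.
\end{itemize}
There is no condition on the sign of $\tau_{z,\theta z}$.

We introduce even operators $s_z$ and odd operators $b_z$ by
\begin{equation}\label{eq:sb}
a_z = \frac{s_z + i b_z}{\sqrt{2}}, \quad a_{\theta z} = \frac{s_z - i b_z}{\sqrt{2}} \quad \text{for } z \in \Lambda_+ , \qquad a_z = s_z \quad \text{for } z \in \Lambda_0 .
\end{equation}
This is a unitary change of one-particle basis, so the new operators satisfy the canonical commutation relations. Applying monomials in the $s_z^*$ and $b_z^*$ to the vacuum $\Omega$, and normalizing, we get an orthonormal basis of $\cF_N$. We call it the folded basis. A vector is called non-negative, or strictly positive, if all its coefficients in this basis are. The operators $s_z, s_z^*, b_z, b_z^*$ map non-negative vectors to non-negative vectors.

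The unitary $\Theta$ that implements $\theta$ commutes with $s_z$ and anticommutes with $b_z$. Its eigenspaces $\cF_N^+$ and $\cF_N^-$ are therefore spanned by the basis vectors with an even and, respectively, an odd number of $b$-particles.

For $z \in \Lambda_+$, we define
\[ D_z = s_z^* s_z - b_z^* b_z , \qquad W_z = s_z^* b_z + b_z^* s_z . \]
The operator $D_z$ is diagonal in the folded basis, and $W_z$ has non-negative matrix elements. From (\ref{eq:sb}) we compute
\begin{equation}\label{eq:rules}
a_z^* a_{\theta z} = \frac{1}{2} (D_z - i W_z) , \qquad a_z^* a_z - a_{\theta z}^* a_{\theta z} = i (s_z^* b_z - b_z^* s_z) .
\end{equation}

\begin{lemma}\label{lm:fold}
We have
\begin{equation}\label{eq:fold}
\begin{split}
K = \; &\sum_{z,w \in \Lambda_+} \tau_{zw} (s_z^* s_w + b_z^* b_w) + \sum_{z,w \in \Lambda_0} \tau_{zw} s_z^* s_w + \sqrt{2} \sum_{z \in \Lambda_+, w \in \Lambda_0} \tau_{zw} (s_z^* s_w + s_w^* s_z) \\
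&+ \sum_{z \in \Lambda_+} \tau_{z,\theta z} D_z + \frac{U}{2} \sum_{z \in \Lambda_0} s_z^{*2} s_z^2 + \frac{U}{4} \sum_{z \in \Lambda_+} \big[ s_z^{*2} s_z^2 + b_z^{*2} b_z^2 + 4 s_z^* s_z b_z^* b_z \big] \\
&- \frac{U}{4} \sum_{z \in \Lambda_+} \big[ s_z^{*2} b_z^2 + b_z^{*2} s_z^2 \big] .
\end{split}
\end{equation}
In particular, if $U \geq 0$, the matrix of $K$ in the folded basis is real, with non-positive off-diagonal elements.
\end{lemma}

\begin{proof}
For $z,w \in \Lambda_+$ we have $a_z^* a_w + a_{\theta z}^* a_{\theta w} = s_z^* s_w + b_z^* b_w$ and $a_z + a_{\theta z} = \sqrt{2} s_z$. Together with (\ref{eq:rules}) and property i), this gives the quadratic terms. For the interaction, we use
\[ a_z^2 = \frac{1}{2} (s_z^2 - b_z^2) + i s_z b_z , \qquad a_{\theta z}^2 = \frac{1}{2} (s_z^2 - b_z^2) - i s_z b_z . \]
The mixed terms cancel in the sum over the two sites, and we obtain
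\[ a_z^{*2} a_z^2 + a_{\theta z}^{*2} a_{\theta z}^2 = \frac{1}{2} (s_z^2 - b_z^2)^* (s_z^2 - b_z^2) + 2 s_z^* s_z b_z^* b_z . \]
This proves (\ref{eq:fold}). The second line of (\ref{eq:fold}) is diagonal. The off-diagonal terms on the other two lines have non-positive coefficients, by ii).
\end{proof}

We use the Perron-Frobenius theorem in the following form. Suppose that a real symmetric matrix has non-positive off-diagonal elements and that the graph of its non-zero elements is connected. Then its lowest eigenvalue is simple and has a strictly positive eigenvector.

\begin{prop}\label{prop:PF}
Let $U > 0$ and $N \geq 1$. On each of the spaces $\cF_N^+$ and $\cF_N^-$, the lowest eigenvalue of $K$ is simple, and the eigenvector can be chosen with a strictly positive coefficient on every basis vector of that space.
\end{prop}

\begin{proof}
By Lemma \ref{lm:fold} we only need to check connectivity. All off-diagonal terms in (\ref{eq:fold}) have the same sign, so they cannot cancel. By iii), the first line moves any $b$-particle to any site of $\Lambda_+$ and any $s$-particle to any site of $\Lambda_+ \cup \Lambda_0$, in finitely many steps. Hence all basis vectors with the same number of $b$-particles are connected. The last line turns two $b$-particles on one site into two $s$-particles. It therefore connects all numbers of $b$-particles with the same parity.
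\end{proof}

Let us check that $\cH$ is of the form (\ref{eq:K}). For $c \in \{0,1\}$, let $\theta_c (x,y) = (c-x,y)$, and let $\Theta_c$ be the corresponding unitary. For $z = (x,y)$, let $t(z)$ be the representative of $x - c/2$ modulo $L$ in $(-L/2;L/2]$. We set
\begin{equation}\label{eq:Lplus}
\Lambda_+ = \{ z : 0 < t(z) < L/2 \} , \qquad \Lambda_0 = \big\{ z : t(z) \in \{ 0, L/2 \} \big\} .
\end{equation}
Since $L \geq 3$, the set $\Lambda_+$ is not empty. Both $\Lambda_+$ and $\Lambda_+ \cup \Lambda_0$ are products of an interval with $G$, and a bond between $\Lambda_+$ and $\theta_c \Lambda_+$ can only join a site to its mirror image. So i)--iii) hold. We note that
\begin{equation}\label{eq:TTheta}
\Theta_c T \Theta_c = T^{-1} , \qquad \Theta_1 = T \Theta_0 .
\end{equation}

The Perron-Frobenius theorem also applies to $\cH$ in the usual basis of occupation numbers, for all $U \geq 0$. It shows that the normalized ground state $\Psi_N$ is unique up to a phase, and that it is invariant under $T$ and $\Theta_c$. In particular, $\Psi_N$ is the lowest eigenvector on $\cF_N^+$. When $U > 0$ and $c$ has been fixed, we choose the phase of $\Psi_N$ as in Prop.~\ref{prop:PF}. We also set $\Psi_0 = \Omega$.

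\section{Positivity in the Presence of a Flux}
\label{sec:flux}

Consider the operator (\ref{eq:BH}) with the phase $\ph/L$ on the bonds from $x-1$ to $x$ replaced by an arbitrary $\ph_x \in \bR$. By the gauge transformations $a_{x,y} \to e^{i\lambda_x} a_{x,y}$, its unitary equivalence class depends only on $\sum_x \ph_x$. Let $\wt{\cH} (\ph)$ correspond to the choice $\ph_1 = \ph$ and $\ph_x = 0$ for $x \neq 1$. It is unitarily equivalent to $\cH (\ph)$.

We fold with $c=1$, so that the flux sits on the bonds between the sites $z = (1,y) \in \Lambda_+$ and their mirror images $\theta z = (0,y)$. By (\ref{eq:rules}),
\[ e^{i\ph} a_z^* a_{\theta z} + e^{-i\ph} a_{\theta z}^* a_z = \cos \ph \, D_z + \sin \ph \, W_z . \]
Hence
\begin{equation}\label{eq:foldflux}
\wt{\cH} (\ph) = \cH + (1-\cos \ph) \sum_{y \in G} D_{1,y} - \sin \ph \sum_{y \in G} W_{1,y} .
\end{equation}
We will also need the current operators
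\begin{equation}\label{eq:j}
j(x) = i \sum_{y \in G} \big( a_{x,y}^* a_{x-1,y} - a_{x-1,y}^* a_{x,y} \big) .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Let $0 < \ph < \pi$. By Lemma \ref{lm:fold} and (\ref{eq:foldflux}), the matrix of $\wt{\cH} (\ph)$ in the folded basis is real, with non-positive off-diagonal elements. Every $b$-particle can be moved to a site $(1,y)$, where the last term of (\ref{eq:foldflux}) turns it into an $s$-particle. The graph of non-zero matrix elements is thus connected on all of $\cF_N$, even if $U = 0$. It follows that $\cE_N (\ph)$ is simple and that $\wt{\cH} (\ph)$ has a strictly positive normalized ground state $\xi_\ph$.

Simplicity at $\ph = 0$ was noted at the end of Section \ref{sec:fold}. For $-\pi < \ph < 0$ it follows by complex conjugation in the usual basis, which maps $\cH(\ph)$ to $\cH(-\ph)$. The ground state projection of $\cH (\ph)$ therefore has rank one and is continuous in $\ph \in (-\pi;\pi)$. It commutes with $T$, so the ground state has a definite momentum. Since there are only finitely many momenta, this momentum is independent of $\ph$. It is zero at $\ph = 0$.

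Next, let again $0 < \ph < \pi$. To differentiate $\cE_N$, we can add the extra flux on any bond. First order perturbation theory gives
\[ \cE_N' (\ph) = - \langle \xi_\ph , j(x) \xi_\ph \rangle \qquad \text{for every } x \neq 1 . \]
We choose the bonds opposite to the flux. If $L = 2m$, then $\theta (m,y) = (m+1,y)$, and (\ref{eq:rules}) gives
\[ -j(m+1) = \sum_{y \in G} W_{m,y} . \]
If $L = 2m+1$, the sites $(m+1,y)$ are fixed and $\theta (m,y) = (m+2,y)$. In this case, (\ref{eq:sb}) gives
\[ -j(m+1) - j(m+2) = \sqrt{2} \sum_{y \in G} \big( s^*_{m+1,y} b_{m,y} + \hc \big) . \]
In both cases the right-hand side is a non-zero matrix with non-negative elements. Its expectation in $\xi_\ph$ is strictly positive, so $\cE_N' (\ph) > 0$.

Finally, let $U > 0$ and assume that $L$ does not divide $N$. By continuity, both $\cH (\pi)$ and $\cH(-\pi)$ have a ground state of momentum zero. The unitary $V = \exp (ik \sum_{x,y} x \, a^*_{x,y} a_{x,y})$ satisfies $V \cH (-\pi) V^* = \cH (\pi)$ and increases the momentum by $kN \notin 2\pi\bZ$. So $\cH (\pi)$ has a second ground state, of momentum $kN$.

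On the other hand, $\wt{\cH} (\pi)$ is of the form (\ref{eq:K}), since it differs from $\cH$ only in the sign of some coefficients $\tau_{z,\theta z}$. By Prop. \ref{prop:PF}, it has at most one ground state in each of $\cF_N^+$ and $\cF_N^-$. The multiplicity is therefore two, and the ground space is spanned by the normalized positive eigenvectors $\xi^\pm \in \cF_N^\pm$. By (\ref{eq:foldflux}), the derivative of $\wt{\cH} (\ph)$ at $\pi$ is $\sum_y W_{1,y}$. In the basis $\xi^+, \xi^-$, this operator has vanishing diagonal and a strictly positive off-diagonal element $w$. Degenerate perturbation theory yields $\cE_N (\ph) = \cE_N (\pi) - w |\ph - \pi| + o (|\ph - \pi|)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We approximate $\bT_L$ by a ring of $M$ points, where $M \geq 3$ is odd, with spacing $\delta = L/M$. Let $H_{N,M} (\ph)$ be $\delta^{-2}$ times the operator (\ref{eq:BH}) on $\bZ_M \times G$, with $h$ replaced by $\delta^2 h$ and with $U = \delta g$. We denote its lowest eigenvalue by $E_{N,M} (\ph)$, and its lowest eigenvalue on translation invariant vectors by $E^0_{N,M} (\ph)$. Similarly, $E_N^0 (\ph)$ is the bottom of the spectrum of $H_N (\ph)$ on the kernel of $P$.

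\begin{prop}\label{prop:limit}
Fix $N, L, g, G, h$ and $|\ph| \leq \pi$. Then
\[ \limsup_{M \to \infty} E_{N,M} (\ph) \leq E_N (\ph) , \qquad \liminf_{M \to \infty} E^0_{N,M} (\ph) \geq E_N^0 (\ph) . \]
\end{prop}

The proof is a compactness argument, which we postpone to Section \ref{sec:limit}. No uniformity in the other parameters is needed, because Theorem \ref{thm:flux} is exact.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\ph| < \pi$. By Theorem \ref{thm:flux}, $E_{N,M} (\ph) = E^0_{N,M} (\ph)$ for all $M$. Prop.~\ref{prop:limit} gives $E_N^0 (\ph) \leq E_N (\ph)$, and the opposite inequality is obvious. On the kernel of $P$ we have $H_N (\ph) = H_N + N\ph^2/L^2$. Using the identity $E_N^0(\ph) = E_N(\ph)$ both at $\ph$ and at $0$, we find
\[ E_N (\ph) = E_N^0 (\ph) = E_N^0 (0) + \frac{N\ph^2}{L^2} = E_N + \frac{N\ph^2}{L^2} . \]
By (\ref{eq:HNphi}), this implies that
\[ H_N - E_N \geq \frac{2\ph}{L} P . \]
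We restrict the last inequality to an eigenspace of $P$, and we let $\ph$ tend to $\pi$ or to $-\pi$, according to the sign of the eigenvalue. This proves (\ref{eq:yrast}). In turn, (\ref{eq:yrast}) gives
\[ H_N (\ph) - E_N - \frac{N\ph^2}{L^2} \geq \frac{2 (\pi - |\ph|)}{L} |P| . \]
Hence (\ref{eq:SF}) also holds for $\ph = \pm \pi$. For $|\ph| < \pi$, all ground states of $H_N (\ph)$ lie in the kernel of $P$, where $H_N (\ph)$ and $H_N$ differ by a constant.
\end{proof}

\section{Analysis of the Odd Sector}
\label{sec:odd}

In this section we return to the lattice, with $U > 0$ and $\ph = 0$. For $c \in \{0,1\}$, let $\Phi_c$ be the positive lowest eigenvector of $\cH$ on the odd space of $\Theta_c$, given by Prop. \ref{prop:PF}. We first identify its momentum.

\begin{prop}\label{prop:odd}
For $c \in \{0,1\}$, we have $\Phi_c \in \cF_{N,k} \oplus \cF_{N,-k}$ and $\cH \Phi_c = e_N (k) \Phi_c$.
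\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cF_{N,k} \oplus \cF_{N,-k}$. It commutes with $\cH$ and, by (\ref{eq:TTheta}), with $\Theta_c$. With $t(z)$ as in (\ref{eq:Lplus}), consider
\[ \eta = \sum_{z \in \Lambda_+} \sin (k t(z)) \, b_z^* \Psi_{N-1} = \frac{i}{\sqrt{2}} \sum_{z \in \Lambda} \sin (k t(z)) \, a_z^* \Psi_{N-1} . \]
The sine is strictly positive on $\Lambda_+$. So the first expression shows that $\eta$ is odd, non-negative and non-zero, and hence that $\langle \eta , \Phi_c \rangle > 0$. The second expression shows that $\Pi \eta = \eta$, because $\Psi_{N-1}$ has momentum zero. Thus $\Pi \Phi_c \neq 0$. This vector is an odd eigenvector with the same eigenvalue as $\Phi_c$, and simplicity implies $\Pi \Phi_c = \Phi_c$.

Since $L \geq 3$, the momenta $k$ and $-k$ are different. The map $\psi \to \psi - \Theta_c \psi$ is therefore a bijection from $\cF_{N,k}$ onto the odd part of $\cF_{N,k} \oplus \cF_{N,-k}$. It commutes with $\cH$, so the lowest eigenvalue on this odd part is $e_N (k)$.
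\end{proof}

Next, we derive an exact formula for the gap $\omega = e_N (k) - e_N (0)$. We fold with $c=1$, we write $\Psi = \Psi_N$, $\Phi = \Phi_1$, and we define
\[ u = \sum_{y \in G} \langle \Psi , s^*_{1,y} b_{1,y} \Phi \rangle , \qquad v = \sum_{y \in G} \langle \Psi , b^*_{1,y} s_{1,y} \Phi \rangle . \]
By Prop. \ref{prop:PF}, $u > 0$. Similarly, $v > 0$ if $N \geq 2$, while $v = 0$ if $N=1$.

\begin{prop}\label{prop:uv}
We have $u > v$ and
\begin{equation}\label{eq:uv}
\omega = 2 (1-\cos k) \, \frac{u+v}{u-v} .
\end{equation}
\end{prop}

In Bogoliubov theory, the phonon energy obeys the same formula, with $u$ and $v$ the absolute values of the two coefficients of the Bogoliubov transformation. Here it holds without approximation.

\begin{proof}
Let $\nu (x) = \sum_y a^*_{x,y} a_{x,y}$. This operator commutes with the second line of (\ref{eq:BH}). With the currents (\ref{eq:j}), we obtain the continuity equation
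\begin{equation}\label{eq:cont}
[\cH , \nu (x)] = i \big( j(x+1) - j(x) \big) .
\end{equation}
Set $J(x) = \langle \Psi , j(x) \Phi \rangle$. We have $T\Psi = \Psi$ and, by Prop. \ref{prop:odd}, $(T + T^{-1}) \Phi = 2 \cos k \, \Phi$. Since $T j(x) T^{-1} = j(x+1)$, it follows that
\[ J(2) + J(0) = 2 \cos k \, J(1) . \]
Moreover, $\Theta_1 j(x) \Theta_1 = - j(2-x)$. Since $\Psi$ is even and $\Phi$ is odd, this gives $J(2) = J(0)$, and therefore $J(2) = \cos k \, J(1)$. We now take the matrix element of (\ref{eq:cont}) between $\Psi$ and $\Phi$, at $x=1$. We find
\begin{equation}\label{eq:cont2}
\omega \, \langle \Psi , \nu (1) \Phi \rangle = i (1-\cos k) J(1) .
\end{equation}

Both sides can be evaluated with (\ref{eq:rules}). The first identity there gives $j(1) = \sum_y W_{1,y}$, so $J(1) = u+v$. By parity, $\langle \Psi , \nu(0) \Phi \rangle = - \langle \Psi , \nu(1) \Phi \rangle$. The second identity then gives
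\[ \langle \Psi , \nu (1) \Phi \rangle = \frac{1}{2} \langle \Psi , (\nu (1) - \nu (0)) \Phi \rangle = \frac{i}{2} (u-v) . \]
Hence (\ref{eq:cont2}) reads $\omega (u-v) = 2 (1-\cos k) (u+v)$. The right-hand side is positive, and $\omega > 0$ because the ground state is unique. We conclude that $u > v$ and that (\ref{eq:uv}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The second inequality in (\ref{eq:gap}), with its case of equality, follows from (\ref{eq:uv}).

To prove the first one, let $p \neq 0$ and let $\psi \in \cF_{N,p}$ be an eigenvector with eigenvalue $e_N (p)$. If $p \neq \pi$, then $\Theta_1 \psi \in \cF_{N,-p}$ is orthogonal to $\psi$. So $\psi - \Theta_1 \psi$ is a non-zero eigenvector, odd under $\Theta_1$. If $p = \pi$, then $\Theta_0$ leaves $\cF_{N,p}$ invariant, and we can choose $\psi$ with $\Theta_0 \psi = \pm \psi$. By (\ref{eq:TTheta}), we have $\Theta_1 \psi = - \Theta_0 \psi$, so $\psi$ is odd under one of the two reflections.

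In both cases, we have found an eigenvector in $\cF_{N,p} + \cF_{N,-p}$, with eigenvalue $e_N (p)$, which is odd under some $\Theta_c$. Prop. \ref{prop:odd} gives $e_N (p) \geq e_N (k)$. If equality holds, this eigenvector is a multiple of $\Phi_c$, by simplicity, and then $p = \pm k$.
\end{proof}

\section{Proof of Corollary \ref{cor:nq}}
\label{sec:cor}

We need to compare different particle numbers. Let $e_N = e_N (0)$ be the ground state energy of $\cH$ on $\cF_N$, with $e_0 = 0$.

\begin{lemma}\label{lm:convex}
For $U > 0$ and $N \geq 1$, we have $e_{N+1} + e_{N-1} \geq 2 e_N$.
\end{lemma}

\begin{proof}
We apply Prop. \ref{prop:PF} to two uncoupled copies of the system, with $2N$ particles in total. Here $\Lambda_+$ is the first copy and $\theta$ exchanges the copies. Let $\lambda$ be the lowest eigenvalue on the even space, and let $\Xi$ be its positive eigenvector. The vector $\Psi_{N+1} \otimes \Psi_{N-1} + \Psi_{N-1} \otimes \Psi_{N+1}$ is an even eigenvector, so $\lambda \leq e_{N+1} + e_{N-1}$.

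With all sums running over $z \in \Lambda_+$, we obtain from (\ref{eq:sb}) that
\[ \Big( \sum_z a_z^* \Big)^N \Big( \sum_z a_{\theta z}^* \Big)^N \Omega = 2^{-N} \Big[ \Big( \sum_z s_z^* \Big)^2 + \Big( \sum_z b_z^* \Big)^2 \Big]^N \Omega . \]
This vector is even, non-negative and non-zero, so it is not orthogonal to $\Xi$. It has $N$ particles in each copy. The component of $\Xi$ with $N$ particles in each copy is therefore a non-zero eigenvector with eigenvalue $\lambda$. Hence $\lambda \geq 2e_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nq}]
On $\bZ_L^d$, Theorem \ref{thm:gap} can be applied in every coordinate direction. Thus $\cH \geq e_n + \eps_1$ on each subspace of $\cF_n$ with non-zero total momentum vector, for all $n \geq 1$.

Let $\hat{a}_q$ annihilate a particle in the normalized plane wave $q \neq 0$. The commutation relations give $[\hat{a}_q , [\cH , \hat{a}_q^*]] = \eps (q) + 2U\rho$ on $\cF_N$. Taking the expectation in $\Psi_N$, we get
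\[ \eps (q) + 2U\rho = \langle \hat{a}_q^* \Psi_N , (\cH - e_N) \hat{a}_q^* \Psi_N \rangle + \langle \hat{a}_q \Psi_N , (\cH - e_N) \hat{a}_q \Psi_N \rangle . \]
The two vectors have total momenta $q$ and $-q$, and squared norms $n(q) + 1$ and $n(q)$. The second one vanishes if $N=1$. Hence
\[ \eps (q) + 2U\rho \geq (2n(q) + 1) \eps_1 + n(q) (e_{N+1} + e_{N-1} - 2e_N) + (e_{N+1} - e_N) . \]
By Lemma \ref{lm:convex}, and since $e_1 = e_0 = 0$, the last two terms are non-negative.
\end{proof}

\section{Analysis of the Continuum Limit}
\label{sec:limit}

In this section we prove Prop. \ref{prop:limit}. Constants may depend on all parameters except $M$. Sobolev norms refer to the variables $x_1, \dots, x_N$ and include a sum over the tube labels.

Let $X_M$ be the space of symmetric functions that are trigonometric polynomials in $x_1, \dots, x_N$, with frequencies $p_j = k n_j$, $|n_j| \leq (M-1)/2$. Restriction to the grid $\Gamma_M = \delta \bZ / L\bZ$ identifies $X_M$ with the $N$-particle space of the lattice model. This identification is unitary if each grid point has weight $\delta$, because the Riemann sum of $|f|^2$ over $\Gamma_M$ is exact for every polynomial $f$ of degree at most $(M-1)/2$.

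On $X_M$, the kinetic energy of particle $j$ along the tubes is the Fourier multiplier
\[ \sigma_M (p_j) = 4 \delta^{-2} \sin^2 \big( \delta (p_j - \ph/L)/2 \big) . \]
It converges to $(p_j - \ph/L)^2$ for each $p_j$. Since $\delta |p_j - \ph/L| \leq \pi$, we also have
\begin{equation}\label{eq:symbol}
\sigma_M (p_j) \geq \frac{4}{\pi^2} (p_j - \ph/L)^2 .
\end{equation}
The interaction energy is $g \binom{N}{2} I_M (\psi)$ on the lattice and $g \binom{N}{2} I (\psi)$ in the continuum. Here, with $z_j = (x_j,y_j)$,
\[ I_M (\psi) = \delta^{N-1} \sum_{z_2, \dots, z_N \in \Gamma_M \times G} |\psi (z_2,z_2,z_3, \dots, z_N)|^2 , \]
and $I(\psi)$ is the same expression with the Riemann sums replaced by integrals over $\bT_L$. For $N=1$ these terms are absent.

\begin{lemma}\label{lm:trace}
If $\psi_M \in X_M$ and $\psi_M \to \psi$ in $H^{3/4}$, then $I_M (\psi_M) \to I(\psi)$.
\end{lemma}

\begin{proof}
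We bound the integrand by its supremum over the first position, and we apply the embedding $H^{3/4} (\bT_L) \subset L^\infty (\bT_L)$ in this variable. For functions in $X_M$, the Riemann sums over $x_2, \dots, x_N$ are then exact. We obtain
\begin{equation}\label{eq:trace}
I (\phi) \leq C \| \phi \|^2_{H^{3/4}} \quad \text{for } \phi \in H^{3/4} , \qquad I_M (\phi) \leq C \| \phi \|^2_{H^{3/4}} \quad \text{for } \phi \in X_M .
\end{equation}
For a fixed symmetric trigonometric polynomial $\phi$, we have $\phi \in X_M$ and $I_M (\phi) = I (\phi)$ if $M$ is large. Since $I_M^{1/2}$ and $I^{1/2}$ are seminorms, (\ref{eq:trace}) implies that
\[ \limsup_{M \to \infty} \big| I_M (\psi_M)^{1/2} - I (\psi)^{1/2} \big| \leq C \| \psi - \phi \|_{H^{3/4}} . \]
The right-hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop:limit}]
For a fixed symmetric trigonometric polynomial, the expectation of $H_{N,M} (\ph)$ converges to that of $H_N (\ph)$. These polynomials are dense in the form domain, and the form of $H_N (\ph)$ is continuous in $H^1$, by (\ref{eq:trace}). This proves the first inequality.

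For the second one, we choose a subsequence along which $E^0_{N,M} (\ph)$ tends to its lower limit. Let $\psi_M \in X_M$ be normalized minimizers, invariant under translation by $\delta$. A constant trial function shows that their energies are bounded above. Since $h$ is bounded and $I_M \geq 0$, it follows from (\ref{eq:symbol}) that $\psi_M$ is bounded in $H^1$. Along a further subsequence, $\psi_M$ converges in $H^{3/4}$ to a normalized symmetric function $\psi \in H^1$.

The Fourier coefficients of $\psi_M$ vanish unless $n_1 + \dots + n_N \in M\bZ$. For fixed $n_1, \dots, n_N$ and large $M$, this condition means that $n_1 + \dots + n_N = 0$. Hence $P\psi = 0$. We apply Fatou's lemma to the kinetic energy along the tubes, convergence in $L^2$ to the terms with $h$, and Lemma \ref{lm:trace} to the interaction. We conclude that
\[ \liminf_{M \to \infty} E^0_{N,M} (\ph) \geq \langle \psi , H_N (\ph) \psi \rangle \geq E_N^0 (\ph) . \qedhere \]
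\end{proof}

\end{document}
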